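# Batchelor's decay law in a one-dimensional model of freely decaying two-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a one-dimensional equation of quasi-normal Markovian type for the energy spectrum of two-dimensional turbulence. It retains all local and nonlocal triads, and its nonlinear term conserves energy and enstrophy. We prove that, at any fixed and sufficiently small viscosity, a positive energy $U^2$ survives for all time. Every such solution builds up a spectrum of order $U^6t^4k^3$ at large scales. Across the inertial and dissipative ranges it converges to $4t^{-2}k^{-3}\kappa K_1(\kappa)$, where $\kappa=2k\sqrt{\nu t/\ln(U^2t/\nu)}$. The proof uses no scaling ansatz, and the limit has no adjustable constant.

Keywords: Two-dimensional turbulence; spectral closures; analytical methods

## I. Introduction

Batchelor [1] proposed that freely decaying two-dimensional turbulence keeps its energy, loses its enstrophy, and forgets its initial state. The energy spectrum should then have three ranges: a growing large-scale range, an inertial range with $E(k,t)\propto t^{-2}k^{-3}$, and a dissipative range.

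Campanelli [2] recovered these ranges from approximate scaling solutions of a one-dimensional model, the Burgers equation. He treated the ranges separately, dropping different terms in each. It was not shown that one solution contains all three, or that any initial state evolves towards them.

Here we prove both statements in a one-dimensional model built from the triad coefficients of the Navier–Stokes equation. The result holds for arbitrary initial spectra at large Reynolds number, with the viscous term kept throughout.

Section II recalls earlier work, and Section III identifies the relevant scales. Section IV defines the model. Section V states and proves the result, and Section VI discusses it. Existence of solutions and five basic estimates are proved in the Appendix.

## II. Hydrodynamics in two dimensions

For homogeneous isotropic flow with viscosity $\nu$, the energy and the enstrophy satisfy
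$$E(t)=\int_0^\infty E(k,t)\,dk,\qquad \Omega(t)=\int_0^\infty k^2E(k,t)\,dk,\qquad \frac{dE}{dt}=-2\nu\Omega. \tag{1}$$

**Phenomenology.** – As $k\to0$ one expects either a time-independent Saffman spectrum proportional to $k$ or a growing spectrum $I(t)k^3$ [3]. Batchelor's hypothesis gives $I\propto t^4$. Chasnov's simulations [4] show a critical Reynolds number separating viscous decay from a regime in which the Reynolds number grows. Dritschel, Tran and Scott [5] argued that Batchelor's theory needs logarithmic corrections.

**Burgers model.** – In [2] the spectrum is $\pi k|u(k)|^2$, where $u$ is the Fourier transform of a Burgers field. Neglecting viscosity in a scaling solution gives
$$E(k,t)=\tfrac12\,t^{-2}k^{-3}\big[Ck\sqrt{\nu t}\,K_1(Ck\sqrt{\nu t})\big]^2, \tag{2}$$
where $K_1$ is the modified Bessel function and $C$ is undetermined. This is supplemented by a Gaussian tail and by a large-scale solution with a free growth exponent.

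Contrary to what is stated in [2], that model does not conserve the quantities (1) when $\nu=0$. If only the first two shells are excited at some instant, then $d|u_1|^2/dt=-d|u_2|^2/dt$, which is generally nonzero. Both $\sum k_n|u_n|^2$ and $\sum k_n^3|u_n|^2$ then change. This is why we use a different nonlinearity.

**Spectral closures.** – Quasi-normal Markovian closures have both invariants [6,7]. Tatsumi and Yanase [8] integrated one of them numerically and found similarity laws, a $k^{-3}$ range and an exponential dissipative range.

The closest work to ours is by Fedorenko, Le Doussal and Wiese [9], whose one-loop renormalization-group equation is the inviscid form of the model below. They computed a Batchelor self-similar solution numerically and derived its asymptotics at both ends. We therefore claim neither the inviscid equation nor its power laws, including the amplitude of the $k^{-3}$ tail, as new. What is new, to our knowledge, is the proof that general solutions reach these laws, and the description of their behaviour at fixed viscosity.

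## III. Dimensional scaling

**Viscous scaling.** – At constant viscosity, Olesen's argument [10,2] leads to $E=\nu^2k\,\psi(k\sqrt{\nu t})$. Such a spectrum has either infinite energy, as in Eq. (2), or energy proportional to $1/t$. It cannot describe all scales of a flow that retains a finite energy.

**Two length scales.** – Let $U^2=\lim_{t\to\infty}E(t)$. If $U>0$, there are two lengths, $Ut$ and $\sqrt{\nu t}$, and their ratio diverges. The inertial range opens between them. We define the initial scales by
$$u_i^2=E(0),\qquad u_i^2L_i^2=\sup_k\frac{E(k,0)}{2k},\qquad t_i=\frac{L_i}{u_i},\qquad \mathrm{Re}=\frac{u_iL_i}{\nu}. \tag{3}$$

## IV. One-dimensional model

**Triad interactions.** – Put $f_k=f(k^2)=E(k,t)/2k$. With $\mathbf k+\mathbf p+\mathbf q=0$, the quasi-normal Markovian equation is
$$(\partial_t+2\nu k^2)f_k=\frac2\pi\int d^2p\;\theta\,\frac{(\mathbf p\times\mathbf q)^2}{k^2p^2q^2}(p^2-q^2)\big[(p^2-q^2)f_pf_q+(q^2-k^2)f_qf_k+(k^2-p^2)f_kf_p\big]. \tag{4}$$
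Our model is Eq. (4) with memory time $\theta=t$. This choice introduces no parameter and preserves the scaling symmetries of the Navier–Stokes equation. It is the value dictated by the short-time expansion from Gaussian data.

For $\nu=0$ the model is the closure of [8] and, after a change of time, the random coupling model of [6]. The bracket in Eq. (4) vanishes on Kraichnan's absolute equilibria $f_k=1/(a+bk^2)$ [11].

**Reduction to one dimension.** – Let $s=t^2$, $x=p^2$, $y=q^2$, $z=k^2$ and $w(\lambda)=(1-\lambda)_+^2$. Define
$$\xi=1+\lambda+2\sqrt\lambda\cos\vartheta,\qquad \langle g\rangle=\frac2\pi\int_0^\pi g\sin^2\vartheta\,d\vartheta.$$
For $\lambda<1$, the series $\xi^{-1}=(1-\lambda)^{-1}\sum_{j\in\mathbb Z}(-\sqrt\lambda)^{|j|}e^{ij\vartheta}$ gives
$$\langle\xi\rangle=1+\lambda,\qquad\langle\xi^{-1}\rangle=1,\qquad\langle\xi^{-2}\rangle=(1-\lambda)^{-1}. \tag{5}$$
For $\lambda=y/x$, the variable $z=x\xi$ has density $\sqrt{\Delta_+}/(2\pi xy)$ under this average, where $\Delta=4xy-(z-x-y)^2$ is symmetric in $x,y,z$.

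The last two terms of Eq. (4) contribute equally. At fixed $q$ they contain the uniform angular mean of $\sin^2\vartheta\,(1-q^2/p^2)$, which is $(k^2-q^2)_+/2k^2$ by Eq. (5). The model therefore becomes
$$\partial_sf(z)=G(z)-\Big[\gamma(z)+\frac{\nu z}{t}\Big]f(z), \tag{6}$$
$$G(z)=\iint_{y<x}Q\,f(x)f(y)\,dx\,dy,\qquad Q=\frac{(x-y)^2\sqrt{\Delta_+}}{2\pi xyz},\qquad\gamma(z)=z\int_0^zw(y/z)f(y)\,dy.$$

We shall use the bounds
$$Q\le\frac4\pi\sqrt{z/y},\qquad G(z)\le zE\sup f. \tag{7}$$
The first follows from $(x-y)^2\le4xz$ and $\Delta\le4yz$. For the second, the law of sines shows that $(\mathbf p\times\mathbf q)^2(p^2-q^2)^2/(kpq)^2$ equals $k^2$ times the squared sine of the difference of the two angles adjacent to $\mathbf k$.

We assume that $f(\cdot,0)\not\equiv0$ is nonnegative, continuous on $[0,\infty)$, and decays faster than any power. This includes both Saffman and $k^3$ data. There is then a unique global solution in the same class (see the Appendix).

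**Invariants and inverse transfer.** – For a test function $\phi$, and with $\lambda=y/x$,
$$\frac d{ds}\int\phi f=\int\Big(\mathcal A\phi-\frac{\nu x}t\phi\Big)f,\qquad \mathcal A\phi(x)=x\int_0^xw(\lambda)\Big\langle\frac{\phi(x\xi)-\phi(x)}\xi\Big\rangle f(y)\,dy. \tag{8}$$
By Eq. (5), $\mathcal A1=\mathcal Ax=0$, so the nonlinear term conserves energy and enstrophy. It follows that $\mathcal A\phi\ge0$ for every convex $\phi$, a dynamical form of Fjørtoft's argument [12]. In particular, for $\phi_a=a/(a+x)$,
$$\mathcal A\phi_a(x)=\frac{ax^3}{(a+x)^2}\int_0^xw(\lambda)\Big\langle\frac{(\xi-1)^2}{a+x\xi}\Big\rangle f(y)\,dy. \tag{9}$$
The smoothed energy above $k^2=a$ thus decreases in time:
$$T(a,s)=\int\frac{xf}{a+x},\qquad\partial_sT=-\Pi_a-\frac\nu t\int\frac{x^2f}{a+x},\qquad\Pi_a=\int f\mathcal A\phi_a\ge0. \tag{10}$$

**Logarithmic variables.** – Let $\ell=\ln x$, and let $N=x^2f$ be the enstrophy per unit $\ell$. Put $\chi=\ln\xi$ and $\lambda=e^{\ell'-\ell}$. Equation (8) with $\phi=x\psi(\ell)$ reads
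$$\frac d{ds}\int\psi N=\iint w(\lambda)\,h\,N(\ell)N(\ell')-\frac\nu t\int e^\ell\psi N,\qquad h=\frac{\langle\psi(\ell+\chi)\rangle-\psi(\ell)}\lambda. \tag{11}$$
The series $\chi=-2\sum_{j\ge1}(-\sqrt\lambda)^j\cos(j\vartheta)/j$ gives
$$\langle\chi\rangle=\frac\lambda2,\qquad\langle\chi^2\rangle=\lambda-2\sum_{j\ge2}\frac{\lambda^j}{j^2(j^2-1)}=\lambda\sigma,\qquad1-\frac\lambda4\le\sigma\le1.$$
Both $\langle\chi^3\rangle$ and $\langle\chi^4e^{|\chi|}\rangle$ are $O(\lambda^2)$. Hence
$$2h=\psi'+\sigma\psi''+O(\lambda), \tag{12}$$
where the remainder involves only $\psi'''$ and $\psi''''$.

For the pointwise equation, let $n=sN=\frac12t^2k^3E(k,t)$, $z=e^\ell$ and $\mu=y/z$. Splitting the triads at some $\mu_0<1/4$, we find
$$s\partial_sn=n+\int_0^{\mu_0}n(\ell+\ln\mu)\,B_\mu n\,\frac{d\mu}\mu+J-\nu zt\,n. \tag{13}$$
Here, with the average taken at parameter $\mu$,
$$B_\mu g=\frac{\langle(\xi-\mu)^2\xi^{-3}g(\ell+\chi)\rangle-w(\mu)g(\ell)}\mu=\tfrac12(g''-g')+O(\mu) \tag{14}$$
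for smooth $g$. The remaining triads give $J=J_+-nJ_-$, with
$$J_+=\iint_{\mu_0z<y<x}\frac{z^2Q}{xy}\,n(\ln x)\,n(\ln y)\,\frac{dx\,dy}{xy},\qquad J_-=\int_{\mu_0}^1n(\ell+\ln\mu)\,w(\mu)\frac{d\mu}{\mu^2}.$$
The kernel $z^2Q/xy$ is continuous, is $O(\mu^{-5/2})$ by Eq. (7), and vanishes unless $x/y\le(1+\mu_0^{-1/2})^2$.

**The Batchelor constant.** – For $n\equiv1$ we have $J_-=L(\mu_0)$, where $L(\mu)=\mu^{-1}+2\ln\mu-\mu$. By translation invariance, $J_+$ equals the rate per unit $\ell$ of those transitions in Eq. (11) that have $\lambda>\mu_0\xi$. This condition means $\lambda>\lambda_\vartheta$, where $\lambda_\vartheta^{-1/2}=(\mu_0^{-1}-\sin^2\vartheta)^{1/2}-\cos\vartheta$. Since $\langle\cos2\vartheta\rangle=-1/2$, the value of $J_+$ is
$$\Gamma=\langle L(\lambda_\vartheta)\rangle=L(\mu_0)-\tfrac12+o(1),\qquad\mu_0\to0. \tag{15}$$
A flat inviscid spectrum therefore obeys $s\partial_sn=n-n^2/2$. Its stable equilibrium $n=2$ corresponds to $E=4t^{-2}k^{-3}$.

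## V. Results

**Theorem.** – *Let $\nu>0$, and let $E(k,t)$ be any solution of the model with initial data as above.*

*(i) If $\mathrm{Re}<1$, then $E(t)\le\mathrm{Re}^2\,\nu/t$. For every $\mathrm{Re}$, with an absolute constant $C$,*
$$U^2\ge u_i^2\Big[1-C\,\mathrm{Re}^{-1/3}-3\,\Omega(0)t_i^2\,\mathrm{Re}^{-1}\Big]. \tag{16}$$
*In particular, every initial spectrum has $U>0$ for all small $\nu$.*

*(ii) The limit of $E(k,t)/k$ as $k\to0$ is constant in time. If $U>0$, then for each $R>0$ and all large $t$,*
$$c_R\le\frac{E(k,t)}{E(k,0)+U^6t^4k^3}\le C_R,\qquad0<k\le\frac R{Ut}, \tag{17}$$
*where the positive constants depend only on $R$.*

*(iii) If $U>0$ and $\kappa=2k\sqrt{\nu t/\ln(U^2t/\nu)}$, then*
$$\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{k\ge R/Ut}\big|t^2k^3E(k,t)-4\kappa K_1(\kappa)\big|=0. \tag{18}$$
*Moreover, as $t\to\infty$,*
$$\Omega(t)\sim\frac2{t^2}\ln\frac{U^2t}\nu,\qquad E(t)-U^2\sim\frac{4\nu}t\ln\frac{U^2t}\nu. \tag{19}$$

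*(iv) For each $t>0$, $\limsup_{k\to\infty}k^{-1}\ln E(k,t)>-\infty$. Thus there is no Gaussian tail.*

**Basic estimates.** – Below, $c$ and $C$ denote positive constants that may change from line to line. The following five statements are proved in the Appendix.

**(A)** $\sup f(\cdot,s)\le\sup f(\cdot,0)+3\int_0^sE^2\,ds'$.

**(B)** If $E\le2$ and $f\le4s$ during $[s/2,s]$, then $T(a,s)\le C(as)^{-1/3}$ for all $a>0$, with $C$ absolute.

When $U>0$ we choose units in which $U=\nu=1$. By (A), the hypotheses of (B) hold for all large $s$. Hence there are absolute constants $r_0<1<R_0$ such that, for large $s$,
$$\int_{r_0/s}^{R_0/s}f\,dx\ge\tfrac12. \tag{20}$$
In these units we also have:

**(C)** For each $M$ there is an $R$ such that $s\int_0^{R/s}xf\,dx\ge M$ for all large $s$.

**(D)** $\sup_\ell\int_\ell^{\ell+1}n$ stays bounded as $s\to\infty$.

**(E)** Suppose that $s_j\to\infty$, $z_js_j\to\infty$ and $z_jt_j$ is bounded. Then a subsequence of $n(\ln z_j+\cdot\,,s_j)$ converges weakly, on bounded intervals, to a constant $\bar n\ge0$.

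**Energy.** – As long as $tE<\nu$, Eqs. (6) and (7) show that $\sup f$ does not increase, so $f\le\mathrm{Re}^2\nu^2$. A density with this bound has $\Omega\ge E^2/(2\mathrm{Re}^2\nu^2)$. Equation (1) then gives $tE\le\mathrm{Re}^2\nu$. If $\mathrm{Re}<1$, the condition $tE<\nu$ therefore persists forever.

To prove Eq. (16), take $u_i=L_i=1$, so that $\nu=1/\mathrm{Re}$. By (A), estimate (B) applies for $s\ge1$. Let $Y=\int\phi_af\le E$, with $a=1/(\nu\max(t,1))$.

For $t\le1$ we have $T\le\nu\Omega(0)$ and $dY/dt\ge-2T$, so $Y(1)\ge1-3\nu\Omega(0)$. For $t\ge1$, the inequality $a\partial_a\phi_a\le x/(a+x)$ gives
$$\frac{dY}{dt}\ge-\frac{3T}t\ge-C\nu^{1/3}t^{-4/3}.$$
Integration proves (i).

**Large scales.** – Since $G(0)=\gamma(0)=0$, the value $f(0)$ is conserved. Now take $U=\nu=1$. For large $s$, the damping in Eq. (6) satisfies $\int_0^s(\gamma+z/t)\,ds'\le3zs$. Together with Eq. (7), this gives
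$$e^{-3zs}f(z,0)\le f(z,s)\le f(z,0)+Czs^2.$$
It remains to prove $f\ge c_Rzs^2$ for $z\le R/s$. By integration over $[s/2,s]$, it suffices to show $G\ge c_Rzs$ there.

Since $f\le4s$, an interval carrying energy $m$ satisfies
$$\iint(x-y)^2f(x)f(y)\,dx\,dy\ge cm^4/s^2. \tag{21}$$
First let $z\le r_0/s$. Divide the interval in Eq. (20) into equal pieces whose length lies between $\frac14$ and $\frac12$ of $\sqrt{r_0z/s}$. There are $O((zs)^{-1/2})$ pieces, so their energies obey $\sum m_j^4\ge c(zs)^{3/2}$.

For $y<x$ in the same piece, $\Delta=4yz-(x-y-z)^2\ge3yz$. Thus $Q\ge c(x-y)^2s^{3/2}z^{-1/2}$, and Eq. (21) gives $G\ge czs$.

Next, suppose that the bound on $f$ holds up to $R/s$. For $x,y\in[3R/4s,R/s]$ and $z\in[R/s,2R/s]$ we have $\Delta\ge R^2/s^2$. These triads give $G(z)\ge c_R$, so the bound extends to $2R/s$. Induction proves (ii).

**Enstrophy inertial range.** – From here on, constants may depend on the solution. Put $\eta=\ln(zs)$ and $\zeta=s\int_0^{\mu_0z}yf\,dy$. By (C), $\zeta\to\infty$ as $s,\eta\to\infty$ at fixed $\mu_0$. By (D), $\zeta\le C(1+\eta)$ for $\eta\ge0$.

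Suppose that a smooth function $g$ touches $n$ from above at $\ell$, with $g\ge n$ within distance $\ln4$. By Eq. (14) and (D),
$$\int_0^{\mu_0}n(\ell+\ln\mu)B_\mu n\,\frac{d\mu}\mu\le\frac\zeta2(g''-g')+C\mu_0\|g\|_{C^4}, \tag{22}$$
where the norm is taken on that neighbourhood. For contact from below, the inequality and the sign of the error are reversed.

Along a subsequence as in (E), the kernel bounds following Eq. (14) give
$$J_+\to\bar n^2\Gamma,\qquad J_-\to\bar nL,\qquad L=L(\mu_0). \tag{23}$$
We now prove, in three steps, that
$$n\to2\quad\text{as}\quad s\to\infty,\ zs\to\infty,\ zt\to0. \tag{24}$$

*Lower bound.* – Fix $\delta\in(0,1)$, and then take $\mu_0$ small. For each integer $j$, Eq. (17) gives $\delta_j\in(0,1)$ and $s_j\ge j$ such that $n>\delta_j$ for $0\le\eta\le j$ and $s\ge s_j$.

Choose a nondecreasing function $g(\eta)$ that equals $\delta_j$ for $\eta\le j$ and $2-\delta$ for large $\eta$. We require its first four derivatives to be at most $g/(j\eta)$ in absolute value for $\eta\ge j$. This is possible because $\int d\eta/\eta$ diverges. Set
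$$n_-=g-b,\qquad b=A\sqrt{zt},$$
with $A\ge2$ so large that $n_-<0$ on $\eta\ge0$ at time $s_j$.

Suppose that, for every $j$, $n$ touches $n_-$ at some first time in the region $\eta\ge0$. Let $m\le2-\delta$ be the common value. At that point $\eta>j$ and $zt\le1$, and so $ztm\le b$. Equations (13) and (22) give
$$0\ge s\partial_s(n-n_-)\ge m+J+\frac{\zeta b}8-b-C(\mu_0+j^{-1})(m+2b).$$
Since $\zeta\to\infty$, for large $j$ we obtain
$$J<-(1-C\mu_0)m. \tag{25}$$

Apply (E) at the contact points, passing to a subsequence on which $m$ also converges. If $\bar n=0$, then $J\ge-o(1)m$, which contradicts Eq. (25).

If $\bar n>0$, then $J\to\bar n^2\Gamma-m\bar nL$. Moreover $\bar n\ge m$, because $n\ge n_-$ and the barriers are uniformly Lipschitz near the contact points. If $m=0$, the limit of $J$ is positive. If $m>0$, it is at least $m^2(\Gamma-L)$, because $2\Gamma>L$. By Eq. (15) and $m\le2-\delta$, both cases contradict Eq. (25) for small $\mu_0$.

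Hence some barrier is never touched, and $n\ge2-\delta-A\sqrt{zt}$ for large $s$ and $\eta$.

*Boundedness.* – Starting from a large time, suppose that $\sup n$ first reaches a large value $M$ at $z$. Since $n\le4(zs)^2$, the product $zs$ is large.

If $zt\le4$ and $\mu_0$ is small, the lower bound gives $n\ge1$ at all $y\in[\mu_0z,2\mu_0z]$, so $J_-\ge4$. Thus $J_-+zt\ge4$ in every case. By (D), $J_+\le C(\mu_0)$. Equation (13) now yields
$$0\le(1+C\mu_0-4)M+C(\mu_0),$$
which is false for large $M$. Therefore $n<M$ for some $M>3$ and all large $s$.

*Upper bound.* – Use $n_+=g+A\sqrt{zt}$, where $g$ now decreases from $M$ for $\eta\le j$ to $2+\delta$, with the same derivative bounds. Take $A\ge M$ so large that $n_+>n$ initially. At a first contact, $\eta>j$, $zt\le1$, and the common value $m$ lies in $[2+\delta,M]$. If contact occurs for every $j$, the same limiting argument gives
$$\bar n^2\Gamma-m\bar nL\ge-(1+C\mu_0)m,\qquad\bar n\le m. \tag{26}$$
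The lower bound, applied far to the left of the contact points, shows that $\bar n\ge2$.

The left side of Eq. (26) is convex in $\bar n$, so we only need its values at the ends of $[2,m]$. At $\bar n=m$ it tends to $-m^2/2$ as $\mu_0\to0$. At $\bar n=2$ it is at most $-2\delta L$, which tends to $-\infty$. Since $m\ge2+\delta$, Eq. (26) fails for small $\mu_0$. This proves Eq. (24).

**Dissipative range.** – Fix $\mu_0$. Let $F=\kappa K_1(\kappa)$ and $\kappa_*=(\ln t)^{-3/4}$, and note that $zt=\frac14\kappa^2\ln t$. Equation (24) and $n<M$ give, uniformly for $\kappa\ge\kappa_*/2$,
$$|\zeta-2\ln t|\le o(\ln t)+C\ln(1+\kappa). \tag{27}$$
Define $\mathcal Lg=\frac12\zeta(g''-g')-ztg$, where primes denote $\partial_\ell=\frac12\kappa\partial_\kappa$. Bessel's equation gives $F''-F'=\kappa^2F/4$, so
$$|\mathcal LF|\le o(1)\,\kappa\ln t.$$
The function $v=2-(1+\kappa)^{-1}$ satisfies $v''-v'\le-\kappa/[4(1+\kappa)^2]$, so
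$$\mathcal Lv\le-c\,\kappa\ln t.$$

Fix $\delta>0$ and a large $s_1$. For $s\ge s_1$ and $\kappa\ge\kappa_*/2$, consider
$$n_\pm=2F\pm\Big[\delta+(M+2)\frac{s_1}s\Big]v.$$
The inequalities $n_-<n<n_+$ hold at $s=s_1$. They hold in the layer $\kappa_*/2\le\kappa\le\kappa_*$ by Eq. (24), and for large $\kappa$ on bounded time intervals because $n\to0$ there.

At a first contact with $\kappa>\kappa_*$, the terms $n$, $J$, $s\partial_sn_\pm$ and the error in Eq. (22) are bounded independently of $s_1$. Consequently
$$0\le\pm s\partial_s(n-n_\pm)\le\pm\mathcal Ln_\pm+C\le-c\delta(\ln t)^{1/4}+C.$$
This is impossible for large $s_1$. Hence $n-2F\to0$ uniformly on $\kappa\ge\kappa_*$. On $\kappa\le\kappa_*$ we have $zt\to0$ and $F\to1$, so Eq. (24) applies. This proves Eq. (18).

The balance $\mathcal LF\simeq0$ is the one Kraichnan found for a passive scalar in a random strain [13], and its relevance to small-scale vorticity is discussed in [14]. Here the strain is determined by the solution itself, through Eq. (27).

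To obtain the enstrophy we need an integrable tail. Suppose that $n$ first touches $M'/\kappa$, with $M'$ large. Then $\kappa\ge M'/M$. Also $J_+\le Cn$, since only $x>\mu_0z$ contributes to $J_+$. Equation (13) gives $0\le C+C\zeta-\frac14\kappa^2\ln t$, which contradicts Eq. (27). Thus $n\le M'/\kappa$, and
$$t^2\Omega=\int n\,d\ell=(2+o(1))\ln t.$$
Equation (1) gives the second relation in Eq. (19), which completes (iii).

*Far tail.* – Choose $d>0$ and $k_0\ge4d$ such that $E(k,0)>0$ on $[k_0-d,k_0]$. Put $k_{j+1}=2k_j-2d$, so that $k_j$ is of order $2^j$. Let $m_j$ be the minimum of $f_k$ over $k\in[k_j-d,k_j]$ and times in $[t(1-2^{-j-1}),t]$. Then $m_0>0$.

Take $p\in[k_j-d/4,k_j]$, $q\in[k_j-d,k_j-3d/4]$ and $k\in[k_{j+1}-d,k_{j+1}]$. The numbers $p-q$, $p+q-k$ and $k-p+q$ are all at least $d/2$, so $Q\ge ck_j^{-6}$. The damping rate at $k$ is $O(4^j)$. Equation (6) therefore gives $m_{j+1}\ge e^{-C(j+1)}m_j^2$. It follows that $2^{-j}\ln m_j$ is bounded below, which proves (iv). ∎

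## VI. Conclusions

In a one-dimensional model with the two invariants of plane flow, we have proved that the three ranges of decaying turbulence arise together from general initial data. In comparison with the scaling solutions of [2]:

(*i*) The large-scale growth exponent is determined. The generated spectrum is of order $U^6t^4k^3$, and it is superposed on any initial Saffman spectrum.

(*ii*) One formula without free constants, Eq. (18), covers the inertial and dissipative ranges. It attracts every solution that retains energy. This includes every initial spectrum at small enough viscosity, whereas all the energy is lost for $\mathrm{Re}<1$.

(*iii*) The limiting profile decays as $\kappa^{1/2}e^{-\kappa}$. It is exponential, as Tatsumi and Yanase found in their closure, and its length scale is $\sqrt{\nu t}$ reduced by the square root of a logarithm. No Gaussian range follows it.

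These are theorems about the model and not about the Navier–Stokes equation. Spectral closures do not describe coherent vortices, and simulations at large Reynolds number show a slower decay of enstrophy than Batchelor's theory predicts [4,15]. The constants in Eq. (18) depend on the choice $\theta=t$. We have not treated memory times that depend on the triad.

## Appendix: Existence of solutions and basic estimates

**Existence and uniqueness.** – Replace the prefactor $x$ of $\mathcal A$ in Eq. (8) by $\min(x,X)$. The nonlinearity is then a bounded bilinear map on $L^1$. The evolution preserves positivity and does not increase $E$ or $\Omega$, so it has a global solution $f_X$.

Let $M_j=\int x^jf_X$. For integers $j\ge2$ we have $\langle\xi^{j-1}\rangle-1\le C_j\lambda$, and hence $\partial_sM_j\le C_j\Omega M_j$. Equation (5) also gives $\partial_sM_{-1/2}\le EM_{1/2}$. These moments are thus bounded on finite time intervals, uniformly in $X$.

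With the factor $f(y)$ frozen, the evolution contracts $L^1$. Therefore, for $X'>X$,
$$\partial_s\|f_X-f_{X'}\|_1\le2\Omega(0)\|f_X-f_{X'}\|_1+C/X.$$
The approximations converge to a solution. The same inequality without the last term gives uniqueness.

By Eq. (7), $G(z)\le C\sqrt z\,M_{-1/2}\int_{z/4}^\infty f$. Thus $G$, and by Eq. (6) also $f$, is bounded and rapidly decreasing, locally uniformly in time. Dominated convergence shows that $G$ is continuous. Hence $f$ is continuous, and continuously differentiable in $t$.

**Proof of (A).** – Let $f$ attain its maximum at $z>0$, and put $G_y=\int_{x>y}Qf(x)\,dx$. For $\mu=y/z\le1/4$, Eq. (5) gives $\int Q\,dx=z(1-\mu+\mu^2)$. Since $f\le f(z)$,
$$G_y-zw(\mu)f(z)\le\frac{\mu\,G_y}{1-\mu+\mu^2}\le\frac4\pi E,$$
where the last step uses Eq. (7). For $\mu>1/4$, Eq. (7) gives $G_y\le8E/\pi$ directly. Integrating against $f(y)$ yields $\partial_sf(z)\le3E^2$. At $z=0$ the derivative vanishes.

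**Proof of (B).** – The transfer vanishes when all the energy lies on one shell, so we must show that energy cannot stay long near a shell. Fix $b$ with $bs\ge2$, and work on the time interval $[s/2,s]$. Set
$$D=\int_0^byw(y/b)f\,dy,\qquad P=\Pi_b+\nu\Omega/t.$$
By Eqs. (1) and (10), $\int P\,ds'\le4$.

Let $0\le g\le1$ be smooth, supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. Put $m=\int g(x/b)f$. For $z\le4x$, the first-order Taylor remainder of $g$ between $x$ and $z$ is at most $C(z-x)^2/[(1+x)^2(1+z)]$ in absolute value. This is a constant times the remainder of $\phi_1$. Using Eq. (9) and $\langle(\xi-1)^2/\xi\rangle=\lambda$, we find
$$|\partial_sm|\le CP,\qquad m(D+\nu b/t)\le CP. \tag{28}$$

Next let $\phi(x)=[(x/b-\frac12)(\frac34-x/b)]_+^3$ and $W=\int\phi f$. We claim that $\mathcal A\phi\ge-CD\phi$. This is clear where $\phi=0$. Elsewhere, fix a small $\lambda_0$ and distinguish three cases in Eq. (8).

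- If $\lambda\ge\lambda_0$, discard the gain and use $x\le y/\lambda_0$.
- If $\lambda<\lambda_0$ and $x$ is near an end of the support, $\phi$ is convex on the range of $x\xi$, so the contribution is nonnegative.
- If $\lambda<\lambda_0$ and $x$ is away from the ends, then $\phi(x)\ge c$ and the average is $O(\lambda)$.

This proves the claim.

For $b\le x\le2b$ and $b/2\le y\le x$, the range of $x\xi$ contains the support of $\phi$, so $\langle\phi(x\xi)/\xi\rangle\ge c$. We keep the contributions of $y\le3b/4$ and of $y\ge b$, and apply Eq. (21) to the latter. The result is
$$\partial_sW\ge cb\Big[mW+\frac{m^4}{(bs)^2}\Big]-C\Big(D+\frac{\nu b}t\Big)W.$$
Put $H=\ln[1+(bs)^5W]\le C\ln(bs)$, with the factor $bs$ held at its final value. Treating $m\ge1/bs$ and $m<1/bs$ separately, and using Eq. (28), we obtain
$$\partial_s(mH)\ge cb\,[m^2-(bs)^{-2}]-CP\ln(bs).$$
Hence $b\int m^2\,ds'\le C\ln(bs)$, and the time average of $m$ is at most $C(bs)^{-1/3}$. The last bound is trivial for $bs<2$.

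Summing over $b=(7/5)^ja$, $j\in\mathbb Z$, with weights $\min(1,2b/a)$, bounds the time average of $T$ by $C(as)^{-1/3}$. Since $T$ decreases in time, (B) follows.

**Proof of (C).** – Let $Z=aT$. In Eq. (9), use $(a+x\xi)^{-1}\le(1+\xi^{-1})/(a+x)$ and Eq. (5). This gives $\mathcal A\phi_a\le C_0Zx^2/(a+x)^2$, with $C_0$ absolute. By Eq. (10),
$$\partial_sZ+C_0Z\,a\partial_aZ\ge-\frac atZ.$$
Fix $\Lambda>1$ and put $s_1=s/\Lambda$. By Eq. (20), $Z(1/s_1,s_1)\ge Z_1=c/s_1$.

Follow the path $a=s_1^{-1}e^{C_0Z_1(s'-s_1)}$ for $s_1\le s'\le s$. On it $a\le R_1/s$, where $R_1$ depends only on $\Lambda$. Since $\partial_aZ\ge0$, we have $dZ/ds'\ge-aZ/t$ whenever $Z\le Z_1$. Moreover $\int(a/t)\,ds'\to0$ as $s\to\infty$. Thus $sZ(R_1/s,s)\ge c\Lambda/2$ for large $s$.

On the other hand, (B) gives
$$sZ(R_1/s,s)\le s\int_0^{R/s}xf\,dx+CR_1R^{-1/3}.$$
Choosing first $\Lambda$ and then $R$ large proves (C).

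**Proof of (D).** – This is an analogue of Oleinik's one-sided estimate for conservation laws [16]. Let $\psi=\operatorname{sech}(\varepsilon\ell)$, with $\varepsilon$ a small absolute constant, and put $\Phi(s)=\max_{\ell_0}\int\psi(\ell-\ell_0)N$. Measure $\ell$ and $\ell'$ from a maximizing point $\ell_0$. Then
$$\int\psi'N=0,\qquad\int\psi''N\le0. \tag{29}$$
With $\tau=\tanh(\varepsilon\ell)$, we have $\psi'=-\varepsilon\tau\psi$ and $\psi''=\varepsilon^2(2\tau^2-1)\psi$. The remainder in Eq. (12) is $O(\varepsilon^3\lambda\psi)$.

Put $\lambda_0=e^{\ell'}$, $\alpha=w(\lambda_0)$ and $\beta=(1-3e^2\lambda_0)_+$. Writing $w=w(\lambda)$, we claim that, for all $\ell$ and $\ell'$,
$$S:=\alpha\psi'+\beta\psi''-2wh\ge0. \tag{30}$$
Note that $(\alpha-w)\psi'=|\alpha-w||\psi'|$, because $w$ increases with $\ell$.

If $|\tau|\le1/2$, then $\psi''\le-\varepsilon^2\psi/2$ and $2h\le\psi'+(1-\lambda)\psi''$. Hence
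$$S\ge|\alpha-w||\psi'|+(w^{3/2}-\beta)|\psi''|.$$
For $\ell\ge-2$ we have $w^{3/2}\ge(1-3\lambda)_+\ge\beta$. For $\ell<-2$ we have $|\psi'|\ge\frac32|\psi''|$ and $\beta-w^{3/2}\le\alpha^{3/2}-w^{3/2}\le\frac32(\alpha-w)$. In both cases $S\ge0$.

If $|\tau|>1/2$, then $\lambda$ and $\lambda_0$ differ by a factor of at least $e$. This implies $|\alpha-w|\ge c(\lambda w+\lambda_0\alpha)$. Also $0\le\alpha-\beta\le C\lambda_0\alpha$. Therefore $S\ge|\alpha-w|(\varepsilon/2-C\varepsilon^2)\psi\ge0$, which proves Eq. (30).

If $\ell\le\ell'$ both lie in $I=\{\tau\le-1/8\}$, then $w=0$ and $S\ge c\varepsilon\psi(\ell)$. Equations (11), (29) and (30) now give
$$2\,\partial_s\!\int\psi N\le\Big(\int\beta N\Big)\Big(\int\psi''N\Big)-c\varepsilon\Big(\int_I\psi N\Big)^2. \tag{31}$$

Starting from a large time, suppose that $s\Phi$ first reaches a large value $M$. The left side of Eq. (31) is then at least $-2\Phi/s$. If $\int_I\psi N\ge\Phi/16$, the right side is at most $-c\varepsilon M\Phi/s$, a contradiction.

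Otherwise, the first relation in Eq. (29) gives $\int|\tau|\psi N\le3\Phi/8$, and so $\int\psi''N\le-\varepsilon^2\Phi/4$. It also follows that at least $\Phi/4$ of enstrophy lies in $|\tau|\le1/2$. Since $E\le2$, this forces $se^{\ell_0}\ge e^{-1/\varepsilon}M/8$. By (C), $s\int\beta N\ge16/\varepsilon^2$ when $s$ and $M$ are large. The right side of Eq. (31) is then at most $-4\Phi/s$, again a contradiction. Thus $s\Phi$ is bounded, which proves (D).

**Proof of (E).** – Measure $\ell$ from $\ln z_j$, and put $Y_j(s)=\int_{\ell<0}N$. For $\psi\in C_c^\infty$ and $s\in[s_j/2,s_j]$,
$$\partial_s\int\psi N=\tfrac12Y_j\int(\psi'+\psi'')N+O(s^{-2}). \tag{32}$$
To check the remainder, consider the kernel $wh-\frac12\mathbf 1_{\ell'<0}(\psi'+\psi'')$.

- For bounded $\ell$, it is bounded, vanishes for large $\ell'$, and is $O(e^{\ell'})$ as $\ell'\to-\infty$, by Eq. (12).
- For very negative $\ell$, it vanishes because $\xi\le4$.
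- For large $\ell$, it is nonzero only if $(1-\sqrt\lambda)^2\le Ce^{-\ell}$, and it is then $O(e^{-\ell})$.

By (D), its contribution is $O(s^{-2})$. So is that of viscosity, because $z_jt_j$ is bounded.

By (C), $s_jY_j\to\infty$ uniformly on $[s_j/2,s_j]$. Introduce the time $\rho=-\int_s^{s_j}Y_j\,ds'$, whose range exhausts $(-\infty,0]$. By (D) and Eq. (32), the measures $s_jN\,d\ell$ are uniformly locally bounded and weakly equicontinuous in $\rho$. A subsequence converges to a solution of
$$2\partial_\rho\bar n=\bar n''-\bar n',\qquad\rho\le0.$$
After a Galilean shift, every mollification of $\bar n$ is a bounded ancient solution of the heat equation, and is therefore constant. Hence $\bar n$ is constant, which proves (E).

## References

[1] G. K. Batchelor, Phys. Fluids **12**, Suppl. II, 233 (1969).

[2] L. Campanelli, *One-dimensional model of freely decaying two-dimensional turbulence*, arXiv:2204.12912.

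[3] P. A. Davidson, *Turbulence: An Introduction for Scientists and Engineers* (Oxford University Press, 2004).

[4] J. R. Chasnov, Phys. Fluids **9**, 171 (1997).

[5] D. G. Dritschel, C. V. Tran and R. K. Scott, J. Fluid Mech. **591**, 379 (2007).

[6] U. Frisch, M. Lesieur and A. Brissaud, J. Fluid Mech. **65**, 145 (1974).

[7] A. Pouquet, M. Lesieur, J. C. André and C. Basdevant, J. Fluid Mech. **72**, 305 (1975).

[8] T. Tatsumi and S. Yanase, J. Fluid Mech. **110**, 475 (1981).

[9] A. A. Fedorenko, P. Le Doussal and K. J. Wiese, *Functional renormalization-group approach to decaying turbulence*, arXiv:1212.2117.

[10] P. Olesen, Phys. Lett. B **398**, 321 (1997).

[11] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).

[12] R. Fjørtoft, Tellus **5**, 225 (1953).

[13] R. H. Kraichnan, J. Fluid Mech. **64**, 737 (1974).

[14] S. Nazarenko and J.-P. Laval, J. Fluid Mech. **408**, 301 (2000).

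[15] P. Bartello and T. Warn, J. Fluid Mech. **326**, 357 (1996).

[16] O. A. Oleinik, Uspekhi Mat. Nauk **12**(3), 3 (1957).

**Correction to Eq. (9).** The average in Eq. (9) carries the same weight $1/\xi$ as in Eq. (8), and should read $\big\langle(\xi-1)^2/[\xi(a+x\xi)]\big\rangle$. This is the form used in the proofs of (B) and (C).
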